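# Keller–Segel solutions below the Chandrasekhar state: exact grow-up rates and sharp criteria without radial symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the parabolic–elliptic Keller–Segel system in $\mathbb R^N$, $N\ge10$, with data below the singular steady state. For every radial datum we determine $\|u(t)\|_\infty+1/t$ at all times, up to a dimensional constant, by an explicit functional of the datum. We also obtain the exact asymptotic rate and profile. We then remove radial symmetry from the criteria of Naito and Senba. Under a mild decay assumption, not needed for radial data, we replace these criteria by necessary and sufficient conditions for grow-up, boundedness and convergence to a steady state.

## 1. Introduction

Let $N\ge 10$ and consider
$$u_t=\nabla\cdot(\nabla u-u\nabla v),\qquad -\Delta v=u\quad\text{in }\mathbb R^N,\qquad u(\cdot,0)=u_0\ge0. \tag{1.1}$$
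The singular steady state is $U_\infty=2(N-2)|x|^{-2}$. The regular radial steady states are $U_\alpha(x)=\alpha U_1(\sqrt\alpha x)$, where $U_1(0)=1$. *Grow-up* means $\|u(t)\|_\infty\to\infty$ as $t\to\infty$. Put
$$\lambda=\frac{N-2-\sqrt{(N-2)(N-10)}}2,\qquad d=N-2\lambda,\qquad n=N-\lambda .$$
For $N=10$ we have $(\lambda,d,n)=(4,2,6)$. For $N\ge11$ we have $2<\lambda\le3$ and $d\ge5$. Let $\iota=1$ if $N=10$ and $\iota=0$ otherwise.

### Known results

For radial data below $U_\infty$, Winkler [W] proved global existence. Senba constructed particular radial grow-up solutions for $N\ge11$ and studied their speed [S1]. He also studied radial stability and oscillating solutions [S2]. Colasuonno and Winkler [CW] proved grow-up for radial data below $U_\infty$ with $U_\infty-u_0=O(|x|^{-2-\theta})$, $\theta>\lambda$.

The best criteria known to us are those of Naito and Senba [NS, Theorems 1.2 and 1.3]. For continuous **radial** data with $0<u_0<U_\infty$, they show
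$$\lim_{|x|\to\infty}\frac{|x|^{2+\lambda}(U_\infty-u_0)}{(\log|x|)^\iota}=0\ \Longrightarrow\ \text{grow-up}, \tag{1.2}$$
$$\liminf_{|x|\to\infty}\frac{|x|^{2+\lambda}(U_\infty-u_0)}{(\log|x|)^\iota}>0\ \Longrightarrow\ u\text{ is bounded}. \tag{1.3}$$
These criteria give no rates and leave oscillating tails undecided. Their proof uses a comparison principle that is available only for radial solutions.

### New results

Define the mass deficit and its Gaussian transform by
$$D(r)=\frac1{|S^{N-1}|}\int_{B_r}(U_\infty-u_0)\,dx,\qquad G(t)=\int_0^\infty e^{-r^2/4t}\,r^{1-\lambda}D(r)\,dr .$$
The deficit of $U_1$ is asymptotic to $a\,r^{N-2-\lambda}(\log r)^\iota$ for some $a=a(N)>0$ (Lemma 2.1). Set
$$b=4^{-\iota}a,\qquad \kappa=\frac1{2^{d-1}\Gamma(d/2)},\qquad \nu=\frac{2\iota}3,$$
$$L(\tau,g)=\max\{1,\log(\tau^{n/2}/g)\},\qquad L(t)=L(t,G(t)),\qquad E(t)=\int_0^tL(\tau,G(t))^\nu G'(\tau)\,d\tau .$$
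The central quantity is
$$A(t)=\left(\frac{b\,t^{d/2}L(t)^{\iota+\nu}}{\kappa\,E(t)}\right)^{2/\lambda}.$$
For $N\ge11$ this is simply $A(t)=\big(a\,t^{d/2}/(\kappa G(t))\big)^{2/\lambda}$.

Call $u_0$ *admissible* if it is radial, continuous, bounded and nonnegative, and $D\ge0$. The last condition is weaker than $u_0\le U_\infty$.

**Theorem A.** *For admissible $u_0$ the solution is global, and the following hold.*

1. *With $C=C(N)$,*
$$C^{-1}A(t)\le\|u(t)\|_\infty+1/t\le CA(t)\qquad\text{for all }t>0 .$$
2. *If $G(t)=o(t^{n/2})$ as $t\to\infty$, for instance if $D(r)=o(r^{N-2})$, then there is $\gamma\in(0,\infty)$ such that*
$$\|u(t)-U_{\gamma A(t)}\|_\infty=o(A(t)).$$
*Moreover $\gamma=1$ if $\int_2^\infty r^{1-\lambda}(\log r)^\nu D(r)\,dr=\infty$.*

For general data, let $u_0^*$ be the symmetric decreasing rearrangement, and let $D^*,G^*,A^*$ be the corresponding quantities. Put
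$$Q(t)=\int_{\mathbb R^N}\Big(1-\frac{u_0}{U_\infty}\Big)^2|x|^{-\lambda}(|x|^2+t)^{1-d/2}\,dx .$$
We have $Q(0)<\infty$ whenever $U_\infty-u_0=O(|x|^{-2-\theta})$ with $\theta>1+\lambda/2$. Note that $1+\lambda/2<\lambda$.

**Theorem B.** *Let $u_0\in C(\mathbb R^N)$ satisfy $0\le u_0\le U_\infty$. No symmetry is assumed.*

1. *The solution is global and $\|u(t)\|_\infty\le C(N)A^*(t)$. In particular (1.3) holds, and always $\|u(t)\|_\infty=O\big(t^{d/\lambda}(\log t)^{5\iota/6}\big)$.*

*Assume in addition that $Q(0)<\infty$. Then:*

2. *Grow-up occurs if and only if $D(r)=o\big(r^{N-2-\lambda}(\log r)^\iota\big)$.*
3. *$u(t)\to U_\alpha$ uniformly if and only if $D(r)\sim a\alpha^{-\lambda/2}r^{N-2-\lambda}(\log r)^\iota$.*
4. *$u$ is bounded if and only if $\limsup_{t\to\infty}A^*(t)<\infty$.*
5. *If $N\ge11$ and $Q(t)A(t)^{1+\lambda/2}\to0$, then $\|u(t)-U_{A(t)}\|_\infty=o(A(t))$.*

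*For radial $u_0$, statements 2–4 hold without the assumption on $Q$, with $A$ in place of $A^*$.*

The hypothesis of (1.2) implies $Q(0)<\infty$. So both (1.2) and (1.3) hold without radial symmetry.

**Corollary C.** *Let $u_0$ be admissible and let $m>0$.*

1. *If $U_\infty-u_0\sim m|x|^{-2-\theta}$ with $0<\theta<n$, then*
$$\|u(t)\|_\infty\sim\left(\frac{a\,(N-2-\theta)(\theta/8)^\iota}{\kappa\, m\,2^{n-\theta-1}\Gamma(\frac{n-\theta}2)}\right)^{2/\lambda}t^{\theta/\lambda-1}(\log t)^{\iota/2}.$$
2. *If $U_\infty-u_0\sim m|x|^{-2-n}$, then*
$$\|u(t)\|_\infty\sim\Big(\frac{2(\lambda-2)a\,t^{d/2}}{\kappa m\log t}\Big)^{2/\lambda}\quad(N\ge11),\qquad \|u(t)\|_\infty\sim\Big(\frac{10at}m\Big)^{1/2}\quad(N=10).$$
3. *If $U_\infty-u_0=O(|x|^{-2-\theta})$ with $\theta>n$, then $\|u(t)\|_\infty\sim c(u_0)\,t^{d/\lambda}(\log t)^{5\iota/6}$ with $c(u_0)>0$.*

*For $N\ge11$ and $1+\lambda/2<\theta<n\lambda/(\lambda+2)$, statement 1 also holds for continuous non-radial data $0\le u_0\le U_\infty$ with $U_\infty-u_0=(f(x/|x|)+o(1))|x|^{-2-\theta}$, where $f$ is continuous with mean $m$.*

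Thus the universal bound in Theorem B is attained. For $N=10$ the maximal rate is $t^{1/2}(\log t)^{5/6}$.

The picture of a steady core matched to a linear outer region is familiar from the supercritical Fujita equation [PY, FWY]. Logarithmic corrections in its critical case appear in [FKWY]. Symmetrization for chemotaxis systems goes back to [DN, DNR]. Our main tools are a Gaussian monotonicity formula whose dissipation we compute to leading order, and a Lyapunov functional that forces asymptotic radial symmetry.

Throughout, $c,C$ denote positive constants. In Sections 2–4 they depend only on $N$, as do the constants in $O(\cdot)$, unless stated otherwise.

## 2. Radial preliminaries

Let $u_0$ be admissible. By [N, Appendix A], a bounded continuous nonnegative radial datum has a unique bounded classical radial solution on a time interval depending only on $\|u_0\|_\infty$. Put
$$w=r^{-N}\int_0^r u(y,t)\,y^{N-1}dy,\qquad \psi=2-r^2w,\qquad \psi_0=r^{2-N}D .$$
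Regard $w$ as a radial function on $\mathbb R^{N+2}$. Then
$$w_t=\Delta w+uw,\qquad u=Nw+rw_r, \tag{2.1}$$
$$\psi_t=\psi_{rr}+\frac{N-1-\psi}r\psi_r+\frac{(N-2)(2-\psi)}{r^2}\psi . \tag{2.2}$$
Since $\lambda(N-2-\lambda)=2(N-2)$, equation (2.2) is equivalent to
$$r^{n-1}\psi_t=\partial_r\Big(r^{d-1}(r^\lambda\psi)_r-\tfrac12r^{n-2}\psi^2\Big)-\beta r^{n-3}\psi^2,\qquad \beta=\frac{N-2+\lambda}2 . \tag{2.3}$$

**Comparison.** On compact time intervals, $\psi\ge1$ near $r=0$. Away from $r=0$, (2.2) is a linear equation with at most linearly growing drift and bounded potential, and $\psi=O(r^2)$. The maximum principle gives $0\le\psi\le2$.

If $\tilde w$ is a sub- or supersolution of (2.1), then $f=w-\tilde w$ satisfies the corresponding inequality for the linear equation
$$f_t=\Delta f+uf+\tilde w(rf_r+Nf).$$
This justifies the comparisons below.

**Interior estimates.** For $0<\delta\le\min\{r/2,\sqrt s\}$, standard interior estimates for (2.2) give
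$$\psi(r,s)\le\frac C\delta\sup_{s-\delta^2\le s'\le s}\int_{r-\delta}^{r+\delta}\psi(y,s')\,dy,\qquad |\psi_r(r,s)|\le\frac C\delta . \tag{2.4}$$
The second estimate implies
$$u(r,t)\le C(r^{-2}+t^{-1}). \tag{2.5}$$
Combining (2.5) with the interior gradient estimate for (2.1) on $r\le M^{-1/2}$, we get
$$w\le M\text{ on }[0,\infty)\times[t-1/M,t]\ \Longrightarrow\ \|u(t)\|_\infty\le CM. \tag{2.6}$$

**Monotonicity.** Write $\Delta_d=\partial_r^2+\frac{d-1}r\partial_r$. Let $\varphi$ be a smooth solution of $\varphi_s+\Delta_d\varphi=0$ with Gaussian decay. Then (2.3) gives
$$\frac d{ds}\int_0^\infty\psi\varphi\,r^{n-1}dr=-\int_0^\infty\big(\beta\varphi-\tfrac12r\varphi_r\big)\psi^2r^{n-3}dr. \tag{2.7}$$
Taking $\varphi=(T-s)^{-d/2}e^{-r^2/4(T-s)}$ yields
$$\int_0^\infty e^{-r^2/4(T-s)}\psi(r,s)r^{n-1}dr\le(1-s/T)^{d/2}G(T),\qquad s<T. \tag{2.8}$$

Let $\Psi$ be the function $\psi$ associated with $U_1$, and put $P(\xi)=\Psi(e^\xi)$. Since $U_1\le1$, we have $2-\Psi(r)\le r^2/N$, with asymptotic equality at $r=0$.

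**Lemma 2.1.** *We have $P'<0$, and $P$ decreases from $2$ to $0$. The function $k=-P''/P'$ satisfies $-N\le k\le\lambda-P$ and $k(+\infty)=\lambda$. For some $a>0$,*
$$r^\lambda\Psi(r)=a(\log r)^\iota\big(1+O(1/\log r)\big)\qquad(r\to\infty).$$
*If $N=10$, then $a=6\int_0^\infty\Psi^2r^3dr$.*

*Proof.* By (2.2), $P''+(N-2-P)P'+(N-2)P(2-P)=0$. Put $q=-P'/(P(2-P))$. Then $q(-\infty)=1$ and
$$q'=2(1-P)q^2-(N-2-P)q+N-2,\qquad k=N-2-P-\frac{N-2}q .$$
At $q=1/2$ we have $q'=(N-1)/2>0$. At $q=\lambda/2$ we have $q'=-P\lambda(\lambda-1)/2<0$. Hence $1/2<q<\lambda/2$, and $P$ stays in $(0,2)$ and decreases to $0$.

The polynomial $2q^2-(N-2)q+N-2$ is positive on $[1/2,\lambda/2)$, so $q\to\lambda/2$. This gives the claims on $k$, and $\Psi=r^{-\lambda+o(1)}$.

By (2.3),
$$r^{d-1}(r^\lambda\Psi)'=\tfrac12r^{n-2}\Psi^2+\beta\int_0^r\Psi^2y^{n-3}dy .$$
For $N\ge11$ this gives $0<(r^\lambda\Psi)'=O(r^{-2})$. For $N=10$ it gives $r(r^4\Psi)'=6\int_0^\infty\Psi^2y^3dy+O(r^{-3})$. Integration finishes the proof. ∎

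The next lemma says that the value of $\psi$ at one radius controls the whole core.

**Lemma 2.2.** *There is $\rho_0=\rho_0(N)>0$ with the following property. Let*
$$0<\rho\le\rho_0\ell,\qquad 0<\eta\le\frac1{2N},\qquad t-t_0\ge\ell^2\big(2+\eta^{-1}\log(\ell/\rho)\big).$$

- *If $\psi(\ell,\cdot)\le\Psi(\ell/\rho)$ on $[t_0,t]$, then $\psi(r,t)\le\Psi(e^{-\eta}r/\rho)$ for $r\le\ell$.*
- *If $\psi(\ell,\cdot)\ge\Psi(\ell/\rho)$ on $[t_0,t]$, then $\psi(r,t)\ge\Psi(e^{\eta}r/\rho)$ for $r\le\ell$.*

*Proof.* Normalize to $\ell=1$ and $t_0=0$. Substituting $\Psi(re^{-\sigma(r,s)})$ into (2.2) leaves the residual $(-P')\,\mathcal N\sigma$, where
$$\mathcal N\sigma=\sigma_s-\sigma_{rr}-\frac{j-1}r\sigma_r-k\sigma_r^2,\qquad j=N-P-2k\ge2 .$$
Here $P$ and $k$ are evaluated at $\log r-\sigma$.

*Step 1: rough bounds at $s=2$.* In the first case, $w(1,s)\ge1$ if $\rho_0$ is small. Since $w_t\ge\Delta w$, comparison gives $w\ge(r^2+s-1)/2$ on $[0,1]\times[0,2]$. Hence $w(r,2)\ge1/N$, and so $\psi(r,2)\le\Psi(r)$.

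In the second case put $\omega=r^2+s-1$. Where $\omega>0$, put $e^\sigma=\rho\sqrt{\omega/2}$. With $y=re^{-\sigma}$,
$$\omega\,\mathcal N\sigma=\tfrac12-j-\tfrac12\rho^2(k-2)y^2 .$$
Since $k(+\infty)>2$, the function $(k-2)y^2$ is bounded below. So $\mathcal N\sigma<0$ if $\rho_0$ is small.

Extend the barrier $\Psi(re^{-\sigma})$ by $0$ on $\{\omega\le0\}$. The associated $\tilde w$ satisfies $\tilde w\ge c/(r^2+\rho^2\omega_+)$ and equals $2/r^2$ on $\{\omega\le0\}$. Thus $w-\tilde w$ can be positive only where $\tilde w$ is smooth and bounded. Comparison on $[0,1]\times[0,2]$ gives $\psi(r,2)\ge\Psi(\sqrt2\,r/\rho)$.

*Step 2.* Let $\sigma_\pm=\log\rho\pm\eta(1-r^2+t-s)$. Then
$$\mathcal N\sigma_\pm=\pm\eta(2j-1)-4k\eta^2r^2$$
has sign $\pm$. Step 1 and the inequality $\eta(t-2)\ge\log(1/\rho)$ give the required ordering at $s=2$. Comparison on $[0,1]\times[2,t]$ proves the lemma. ∎

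**Global existence.** Suppose the maximal time $T$ is finite, and let $\ell^2=T/8$. By Harnack's inequality for (2.2), $\psi(\ell,\cdot)\ge\Psi(\ell/\rho)$ on $[T/2,T)$ for some small $\rho$. Step 1 above then bounds $w$ for $r\le\ell$ and $3T/4\le t<T$. For $r\ge\ell$ we have $w\le2/\ell^2$. By (2.6), $u$ is bounded up to $T$, a contradiction.

## 3. Matching at one scale

Define the absorbed and the remaining deficit by
$$I(t)=\beta\int_0^t\!\!\int_0^{\sqrt t}\psi^2r^{n-3}\,dr\,ds,\qquad \mu(t)=G(t)-I(t).$$
We use the convention $\Psi(r/0)=0$.

**Proposition 3.1.** *There is $\Lambda_0=\Lambda_0(N)\ge1$ with the following property. Let $g\ge G(t)$, $\Lambda=\log(t^{n/2}/g)\ge\Lambda_0$ and $\ell=\Lambda^{-3}$. Then there are $\rho_\pm\ge0$ such that*
$$\Psi(r/\rho_-)\le\psi(r,s)\le\Psi(r/\rho_+)\qquad\text{for }0<r\le\ell\sqrt t,\quad (1-\ell)t\le s\le t, \tag{3.1}$$
$$b\,t^{d/2}\Lambda^\iota\rho_\pm^\lambda=\kappa\mu(t)+O(g\Lambda^{-3/4}). \tag{3.2}$$
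*Moreover,*
$$tI'(t)=2\iota\,\mu(t)/\Lambda+O(g\Lambda^{-7/4}). \tag{3.3}$$

*Proof.* The statement is invariant under parabolic scaling. So take $t=1$ and write $g=\varepsilon=e^{-\Lambda}$. Put $s_0=\Lambda^{-3/4}$ and $T_*=1+1/\Lambda$.

*Step 1: outer bounds.* For $1\le T\le2$ and $R\ge1$, splitting the integral at $R$ gives
$$G(T)\le e^{(1-1/T)R^2/4}\varepsilon+CR^ne^{-R^2/4T}.$$
The choices $R^2=16\Lambda$ and $R^2=4\Lambda$ give, respectively,
$$G(T_*)\le C\varepsilon,\qquad G(3/2)\le\Lambda^C\varepsilon^{2/3}. \tag{3.4}$$
Let $s_0\le s\le1$. By (2.4) with $\delta=\ell/4$ and (2.8) with $T=3/2$,
$$\psi(r,s)\le\Lambda^C\varepsilon^{2/3}e^{r^2/(6-4s)}\qquad(\ell/2\le r\le2\sqrt\Lambda). \tag{3.5}$$
We claim that
$$\int_1^\infty e^{-r^2/4(T_*-s)}\psi^2r^{n-3}dr\le\Lambda^C\varepsilon\,e^{-\Lambda s/12}. \tag{3.6}$$
Split at $R$, where $R^2=4\Lambda(1-5s/6)$. For $r\le R$, (3.5) bounds one factor $\psi$ by $\Lambda^Ce^{-\Lambda s/9}$, and (2.8) bounds the remaining integral by $C\varepsilon$. For $r\ge R$, use $\psi\le2$ and $T_*-s\le1-11s/12$. The latter gives $R^2/(4(T_*-s))\ge\Lambda(1+s/12)$. This proves (3.6).

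*Step 2: inner bounds.* Suppose that $\varepsilon/\Lambda\le Z\le\varepsilon\Lambda^d$ and $\ell^\lambda\Psi(\ell/\rho)=Z$. By Lemma 2.1,
$$\log(\ell/\rho)=\Lambda/\lambda+O(\log\Lambda),\qquad b\Lambda^\iota\rho^\lambda=Z\big(1+O(\Lambda^{-1}\log\Lambda)\big). \tag{3.7}$$
For such $\rho$, Lemma 2.2 applies with $\eta=1/\Lambda$ on every time interval of length $\ell$.

By (2.4) with $\delta=\ell/2$ and (2.8) with $T=s+\ell^2$,
$$\ell^\lambda\psi(\ell,s)\le C\varepsilon s^{-d/2}\qquad(s_0/2\le s\le1).$$
So for $s_0\le s\le1$ and $r\le\ell$ we have $\psi(r,s)\le\Psi(r/\rho)$ with $\rho^\lambda=C\varepsilon s^{-d/2}\Lambda^{-\iota}$.

If $N=10$, then $\int_0^\infty\Psi(r/\rho)^2r^3dr=a\rho^4/6$. If $N\ge11$, we use $\Psi(y)^2\le Cy^{-3\lambda/2}$ and $n-3-3\lambda/2>0$. Together with (3.5), this gives
$$\int_0^1\psi(r,s)^2r^{n-3}dr\le\frac{C\iota\varepsilon}{s\Lambda}+\varepsilon^{5/4}\qquad(s_0\le s\le1). \tag{3.8}$$

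*Step 3: the value at $r=\ell$.* We show that
$$\ell^\lambda\psi(\ell,t')=\kappa\mu(1)+O(\varepsilon s_0)\qquad(1-2\ell\le t'\le1). \tag{3.9}$$
The heat kernel of $\Delta_d$ with pole $\ell$, relative to $r^{d-1}dr$, is
$$p_\tau(r)=\kappa\tau^{-d/2}\int_{-1}^1e^{-(r^2+\ell^2-2r\ell y)/4\tau}\,d\pi(y).$$
Here $\pi$ is the probability measure proportional to $(1-y^2)^{(d-3)/2}dy$. The kernel has mass one, and $|\partial_rp_\tau|\le C\tau^{-1/2}p_{2\tau}$. The function $H_\tau=\beta p_\tau-\frac12r\partial_rp_\tau$ satisfies
$$|H_\tau|\le C\tau^{-d/2}\big(1+r(r+\ell)/\tau\big)e^{-(r-\ell)^2/4\tau}.$$
For $0<\tau\le1-s$ we deduce:

- $|H_\tau|\le C(\tau+\ell^2)^{-d/2}$ for $r\le\ell/2$;
- $\int_0^1|H_\tau|r^{n-3}dr\le C\tau^{-1/2}$, since $n-3\ge d-1$;
- $|H_\tau|\le\Lambda^Ce^{-r^2/4(T_*-s)}$ for $r\ge1$, since $\frac{1-2\ell}\tau\ge\frac1{T_*-s}+\frac1{2\Lambda\tau}$.

By (2.7),
$$\ell^\lambda\psi(\ell,t')=\int_0^\infty p_{t'-s_0}\psi(r,s_0)r^{n-1}dr-\int_{s_0}^{t'}\!\!\int_0^\infty H_{t'-s}\psi^2r^{n-3}dr\,ds .$$
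Apply (3.8) on $r\le\ell/2$, (3.5) on $\ell/2\le r\le1$, and (3.6) on $r\ge1$. The double integral is then $O(\varepsilon\Lambda^{-1}\log\Lambda)$.

Let $\varphi=(1-s)^{-d/2}e^{-r^2/4(1-s)}$ and $\Phi=\int_0^\infty(\varphi\psi)(r,s_0)r^{n-1}dr$. By (2.8), $0\le\Phi\le\varepsilon$. For $r\le4\sqrt\Lambda$,
$$p_{t'-s_0}=\kappa\varphi(r,s_0)\big(1+O(\Lambda^{-2})\big).$$
Larger $r$ contribute $O(\varepsilon^2)$ for either kernel. Hence the first integral equals $\kappa\Phi+O(\varepsilon\Lambda^{-2})$.

Now let $J=\beta\int_0^{s_0}\!\int_0^1\psi^2r^{n-3}dr\,ds$. By (2.7), $J\le C\varepsilon$. For $s\le s_0$,
$$\big|\beta\varphi-\tfrac12r\varphi_r-\beta\mathbf 1_{r\le1}\big|\le Cs_0\mathbf 1_{r\le1}+Cr^2\varphi .$$
So (2.7), (2.8) and $\psi^2\le2\psi$ give $\Phi=G(1)-J+O(\varepsilon s_0)$. Finally, $I(1)-J=O(\varepsilon\Lambda^{-1}\log\Lambda)$ by (3.8). This proves (3.9).

*Step 4: conclusion.* Apply Lemma 2.2 and (3.7) with $Z_\pm=\kappa\mu(1)\pm C_1\varepsilon s_0$, where $C_1$ is large. By (3.9), $\varepsilon s_0\le Z_+\le C\varepsilon$. If $Z_-<\varepsilon/\Lambda$, then $\mu(1)=O(\varepsilon s_0)$, and we take $\rho_-=0$ instead. This gives (3.1) and (3.2).

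Next,
$$I'(1)=\beta\int_0^1\psi(r,1)^2r^{n-3}dr+\frac\beta2\int_0^1\psi(1,s)^2ds .$$
By (2.4), (2.8) and (3.4), $\psi(1,s)\le\Lambda^C\varepsilon^{2/3}s^{-1/2}$. Since $\psi^2\le2\psi^{7/4}$, the second term is at most $\Lambda^C\varepsilon^{7/6}$.

For $N\ge11$ the first term is $O(\varepsilon^{5/4})$ by (3.8). For $N=10$, by (3.1) and (3.5), it lies, up to $O(\varepsilon^{5/4})$, between the two numbers
$$6\int_0^\ell\Psi(r/\rho_\pm)^2r^3dr=a\rho_\pm^4\big(1+O(1/\Lambda)\big)=\frac{2\mu(1)}\Lambda+O(\varepsilon\Lambda^{-7/4}).$$
Here we used $a=4b$ and $\kappa=1/2$. This proves (3.3). ∎

## 4. Proof of Theorem A

Since $0\le\psi_0\le2$ and $\psi_0(0)=2$, the function $G$ is positive and increasing, and $G\le c_0t^{n/2}$ with $c_0=c_0(N)\geq 1$. Also $G\le E\le L^\nu G$. Hence
$$ce^{L}\le\frac b\kappa\,\frac{t^{n/2}}G\le(tA)^{\lambda/2}\le\frac b\kappa\,\frac{t^{n/2}}G\,L^{5/3}. \tag{4.1}$$

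**The key estimate.** Fix $K\ge\Lambda_0$ and $t$ with $\log(t^{n/2}/G(t))\ge K$. Put $g=G(t)$, $t_K=(e^Kg)^{2/n}$ and $\Lambda(\tau)=L(\tau,g)$. Proposition 3.1 applies with this $g$ at every time $\tau\in[t_K,t]$. There $\Lambda'=n/(2\tau)$, and $\nu n/2=2\iota$. So (3.3) gives
$$(\Lambda^\nu\mu)'=\Lambda^\nu G'+O\big(g\Lambda^{\nu-7/4}\Lambda'\big). \tag{4.2}$$
The error integrates to $O(gK^{-1/12})$. By (3.2) and $I\ge0$,
$$-CgK^{-3/4}\le\mu(t_K)\le G(t_K).$$
Also $0\le\int_0^{t_K}\Lambda^\nu G'\le K^\nu G(t_K)$. Therefore
$$|L(t)^\nu\mu(t)-E(t)|\le KG(t_K)+CgK^{-1/12}.$$
By (3.2) and $E\ge g$, the radii $\rho_\pm$ at time $t$ satisfy
$$\Big|\big(\rho_\pm^2A(t)\big)^{\lambda/2}-1\Big|\le K\,\frac{G(t_K)}{G(t)}+C_2K^{-1/12}. \tag{4.3}$$

**Lower bound.** If $L(t)\le\Lambda_0$, then $A\le C/t$ by (4.1). Otherwise take $K=\Lambda_0$. Since $G(t_K)\le c_0e^Kg$, (4.3) gives $\rho_+^2A\le C$. Thus
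$$\psi(r,t)\le\Psi\big(cr\sqrt{A(t)}\big)\qquad\text{for }r\le\sqrt t\,L(t)^{-3}. \tag{4.4}$$
Letting $r\to0$ gives $u(0,t)\ge cA(t)$.

**Upper bound.** We compare with a solution of smaller deficit, for which the right side of (4.3) is small. Fix $K\ge\Lambda_0$ with $C_2K^{-1/12}\le1/4$, and put $\delta=(8c_0Ke^K)^{-1}$.

Given $t>0$, define $r_1$ by $r_1^n=\delta G(t)/(8K)$. Choose a smooth nonincreasing $\zeta$ with $\zeta=1$ near $0$ and $\zeta=\delta$ on $[r_1,\infty)$. The datum
$$\tilde u_0=(1-\zeta)U_\infty+\zeta u_0-\zeta'\psi_0/r$$
is admissible, and $\tilde\psi_0=\zeta\psi_0$. Hence $w\le\tilde w$. Moreover
$$\tilde G\le G,\qquad \tilde G'\ge\delta G',\qquad \tilde G\le\delta G+r_1^n .$$
Thus $\tilde E\ge\delta E$ and $\tilde L\le CL$, so $\tilde A\le CA$. Our choices also give
$$\tilde G(t)\le e^{-K}t^{n/2},\qquad \tilde G(\tilde t_K)\le\tilde G(t)/(4K).$$
So (4.3) yields $\tilde\rho_-^{-2}\le C\tilde A(t)$.

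Put $\tilde\ell=\tilde L(t)^{-3}$. By (3.1), the bound $\tilde w\le2/r^2$ and (4.1), for all $r$ and all times in $[(1-\tilde\ell)t,t]$ we have
$$w\le\max\{\tilde\rho_-^{-2},\ 2/(\tilde\ell^2t)\}\le M:=CA(t).$$
This time interval has length at least $2/M$. Now (2.6) gives
$$\|u(s)\|_\infty\le CA(t)\qquad\text{for }t-c/A(t)\le s\le t. \tag{4.5}$$
Since $1/t\le CA$ by (4.1), part 1 follows.

**Asymptotics.** Assume $G=o(t^{n/2})$, so that $L(t)\to\infty$.

Suppose first that $G$ is unbounded. For fixed $K$ we have $t_K\to\infty$, and
$$G(t_K)/G(t)=e^Kt_K^{-n/2}G(t_K)\to0 .$$
Letting $t\to\infty$ and then $K\to\infty$ in (4.3) gives $\rho_\pm^2A\to1$.

If $G$ is bounded, use Proposition 3.1 with $g=G(\infty)$ at all large times. Put $\Lambda(\tau)=L(\tau,g)$ and $E_\infty(t)=\int_0^t\Lambda^\nu G'$. Since $L(\tau,G(t))/\Lambda(\tau)\to1$ uniformly in $\tau$, (3.2) gives
$$(\rho_\pm^2A)^{\lambda/2}=(1+o(1))\,\Lambda^\nu\mu/E_\infty+o(1).$$
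By (4.2), $\Lambda^\nu\mu-E_\infty$ has a finite limit. So $\rho_\pm^2A$ have a common finite limit, which equals $1$ if $E_\infty\to\infty$. The limit is positive, because $\rho_+^{-2}\le u(0,t)\le CA$.

The substitution $\tau=r^2\tau'$ shows that $\int_0^\infty\Lambda(\tau)^\nu\,\partial_\tau e^{-r^2/4\tau}d\tau\asymp(\log r)^\nu$ for large $r$. So $E_\infty\to\infty$ exactly when the integral in part 2 diverges.

In all cases, $\rho_\pm\sim\rho:=(\gamma A(t))^{-1/2}$ with $\gamma$ as claimed. By (4.1), $\ell^2t/\rho^2\to\infty$. So by (3.1),
$$\rho^2w(\rho y,t+\rho^2s)\to(2-\Psi(y))/y^2$$
locally uniformly for $y\ge0$ and $-1\le s\le0$. Interior estimates for (2.1) upgrade this to $\rho^2u(\rho y,t)\to U_1(y)$ locally uniformly. By (2.5) the convergence is uniform. ∎

## 5. Evaluating $A$

For fixed $\delta\in(0,1)$,
$$L(\delta t,G(t))^\nu\big(G(t)-G(\delta t)\big)\le E(t)\le L(t)^\nu G(t). \tag{5.1}$$
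For large $t$ we have $L\le C\log t$ and $E\ge G(1)$. Hence
$$A(t)=O\big(t^{d/\lambda}(\log t)^{5\iota/6}\big),\qquad A(t)^{\lambda/2}\le\frac{Ct^{d/2}(\log t)^\iota}{G(t)-G(t/2)} . \tag{5.2}$$

**Lemma 5.1.** *Let $D$ be nondecreasing and let $0<\alpha\le\infty$. The following are equivalent.*

(a) $A(t)\to\alpha$.

(b) $G(t)/\big(t^{d/2}(\log t)^\iota\big)\to a\alpha^{-\lambda/2}/(2^\iota\kappa)$.

(c) $D(r)/\big(r^{N-2-\lambda}(\log r)^\iota\big)\to a\alpha^{-\lambda/2}$.

*Proof.* By Karamata's Tauberian theorem [BGT, Theorem 1.7.1], (b) is equivalent to
$$\int_0^Rr^{1-\lambda}D\,dr=\big(a\alpha^{-\lambda/2}/d+o(1)\big)R^d(\log R)^\iota .$$
This follows from (c). Conversely, it implies (c): use the monotonicity of $D$ on $[R,(1+\delta)R]$ and let $\delta\to0$.

For $N\ge11$, (a) and (b) are the same statement. Let $N=10$, so that $A^2=atL^{5/3}/(2E)$. If (a) holds, dyadic summation of (5.2) gives $G=O(t\log t)$, and $G=o(t\log t)$ when $\alpha=\infty$.

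Whenever $G=O(t\log t)$, we have $L\ge\log t$ for large $t$. Then (5.1) gives $A^2\ge at\log t/(2G)$. This settles the case $\alpha=\infty$.

For finite $\alpha$, it also shows that each of (a) and (b) implies $G\asymp t\log t$. Then $L\sim2\log t$, and letting $\delta\to0$ in (5.1) gives $E\sim L^{2/3}G$. So $A^2\sim at\log t/G$. ∎

**The radial case of Theorem B.** Statements 2 and 4 follow from Theorem A(1) and Lemma 5.1. For statement 3, each of the conditions $u(t)\to U_\alpha$ and $A\to\alpha$ implies $A\asymp1$. By (4.1), $G$ is then unbounded and $o(t^{n/2})$. So Theorem A(2) applies with $\gamma=1$, and the two conditions are equivalent.

**The radial case of Corollary C.** We apply Theorem A(2).

In case 1,
$$G\sim\frac{m\,2^{n-\theta-1}\Gamma(\frac{n-\theta}2)}{N-2-\theta}\,t^{(n-\theta)/2}.$$
So $L\sim\frac\theta2\log t$, and $E\sim L^\nu G$ by (5.1).

In case 2, $G'\sim m/(2(\lambda-2)t)$. For $N=10$ this gives $L\sim3\log t$ and $E\sim mL^{5/3}/20$.

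In case 3, $G$ and $E$ have finite positive limits, and $L\sim\frac n2\log t$. ∎

## 6. Non-radial solutions

Let $0\le u_0\le U_\infty$ be continuous, and take $\nabla v=\nabla(-\Delta)^{-1}u$. We have $\|\nabla v\|_\infty\le C(\|u\|_{2N/3}+\|u\|_\infty)$. The usual contraction argument therefore gives a unique maximal mild solution in $L^{2N/3}\cap C_0$. It is classical for $t>0$. It is also positive unless $u_0\equiv0$, a trivial case that we exclude.

Let $\bar u$ be the global radial solution with the admissible datum $u_0^*$. The next lemma is a version of the symmetrization principle of [DN, DNR]. We include a proof because our data may have infinite mass.

**Lemma 6.1.** *For every measurable $\Omega$ with $|\Omega|=|B_r|$, we have $\int_\Omega u(t)\le\int_{B_r}\bar u(t)$.*

*Proof.* Work on a compact interval of existence. Take $M>\sup u+\sup\bar u$ and $\delta>0$. We claim that
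$$\int_{B_r}u^*<\int_{B_r}\bar u+\delta e^{Mt}(1+|B_r|).$$
This holds at $t=0$, and uniformly in $t$ for small and for large $r$. Suppose that equality first occurs at $(r_0,t_0)$. Write $B=B_{r_0}$ and $\delta'=\delta e^{Mt_0}$. Differentiating in $r$ gives
$$h:=u^*(r_0)=\bar u(r_0)+\delta'>0.$$
Choose $\Omega$ with $\{u>h\}\subset\Omega\subset\{u\ge h\}$ and $|\Omega|=|B|$. This set is bounded, and $\int_\Omega u=\int_Bu^*$.

By the Riesz rearrangement inequality and the layer-cake formula,
$$\int_\Omega e^{\tau\Delta}u\le\int u^*\,e^{\tau\Delta}\mathbf 1_B\le\int_Be^{\tau\Delta}\bar u+\delta'(1+|B|).$$
Equality holds at $\tau=0$, so $\int_\Omega\Delta u\le\int_B\Delta\bar u$. Also
$$\int_\Omega\nabla u\cdot\nabla v=\int\nabla(u-h)_+\cdot\nabla v=\int_\Omega(u-h)u .$$
Hence $-\int_\Omega\nabla\cdot(u\nabla v)=h\int_\Omega u$. Since $t_0$ is the first touching time,
$$M\delta'(1+|B|)\le\int_\Omega u_t-\int_B\bar u_t\le h\int_\Omega u-\bar u(r_0)\int_B\bar u=h\delta'(1+|B|)+\delta'\int_B\bar u .$$
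This contradicts the choice of $M$. Now let $\delta\to0$. ∎

**Proof of Theorem B(1).** Lemma 6.1 gives $u^*(r,t)\le\min\{\|\bar u(t)\|_\infty,\,2N/r^2\}$. So $u$ is global and $\|u(t)\|_\infty\le CA^*(t)$. The universal rate follows from (5.2).

The hypothesis of (1.3) passes from $u_0$ to $u_0^*$. It gives $D^*\ge cr^{N-2-\lambda}(\log r)^\iota$ for large $r$. Thus $G^*(t)-G^*(t/2)\ge ct^{d/2}(\log t)^\iota$, and $A^*$ is bounded for large $t$ by (5.2). ∎

From now on assume $Q(0)<\infty$. Let $\langle\cdot\rangle$ denote the spherical mean. Define $\psi$ from $\langle u\rangle$ and $\bar\psi$ from $\bar u$ as in Section 2. By Lemma 6.1,
$$\chi:=\psi-\bar\psi\ge0 .$$

**Lemma 6.2.** *We have*
$$0\le G(t)-G^*(t)\le Ct^{d/2-1}Q(t),\qquad \int_0^\infty\!\!\int_0^\infty\chi^2r^{\lambda-1}dr\,dt\le CQ(0). \tag{6.1}$$
*If $N\ge11$, then also*
$$\int_0^\infty\chi(r,t)\,r^{\lambda+1}dr\le CQ(t). \tag{6.2}$$

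*Proof.* *Step 1: the initial datum.* Let $h=U_\infty(r)$. Since $u_0\le h$ outside $B_r$,
$$\int_{B_r}u_0^*\le h|B_r|+\int(u_0-h)_+=\int_{B_r}\max\{u_0,h\}.$$
So $r^{N-2}\chi(r,0)\le C\int_{B_r}(U_\infty(r)-u_0(x))_+dx$. For $0\le\epsilon\le1$,
$$\int_1^\infty(y^{-2}-1+\epsilon)_+\,y^{1-\lambda}dy\le C\epsilon^2 .$$
Use this with $\epsilon=1-u_0(x)/U_\infty(x)$ and $r=|x|y$. Fubini's theorem gives
$$\int_0^\infty\chi(r,0)(r^2+t)^{1-d/2}r^{n-1}dr\le CQ(t)\qquad(t\ge0). \tag{6.3}$$
This implies the first estimate in (6.1).

*Step 2: the averaged equation.* Let $\nabla_S$ be the gradient on the unit sphere, and put
$$X=r^2\big(\langle v_r^2\rangle-\langle v_r\rangle^2\big)\ge0,\qquad Y=\langle|\nabla_Sv|^2\rangle\ge0 .$$
We have $-r\langle v_r\rangle=2-\psi$ and
$$-\langle uv_r\rangle=\langle v_r\Delta v\rangle=\tfrac12\partial_r\langle v_r^2\rangle+\frac{N-1}r\langle v_r^2\rangle-\frac{Y_r}{2r^2}.$$
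So $\psi$ satisfies (2.3) with $\psi^2$ replaced by $\psi^2+X$, and with the extra term $\frac12r^{n-2}Y_r$. Put $S=\psi^2-\bar\psi^2+X\ge\chi^2$. Subtracting the equation for $\bar\psi$ gives
$$r^{n-1}\chi_t=\partial_r\Big(r^{d-1}(r^\lambda\chi)_r-\tfrac12r^{n-2}S\Big)-\beta r^{n-3}S+\tfrac12r^{n-2}Y_r . \tag{6.4}$$

*Step 3: decay at spatial infinity.* The condition $Q(0)<\infty$ implies $u_0-U_1\in L^{N/2}$. By the Hardy–Littlewood–Sobolev inequality, $\nabla v\in L^{2N}$. So $u\nabla v\in L^{N/2}$, locally uniformly in time. The same holds for the steady state $(U_1,V_1)$.

Duhamel's formula now gives $u(t)-U_1\in L^{N/2}$. Hence $\nabla(v-V_1)\in L^N$, with bounds on compact time intervals. We have
$$r^2\langle|\nabla(v-V_1)|^2\rangle=(\psi-\Psi)^2+X+Y.$$
Hölder's inequality and dominated convergence therefore give
$$\int_0^T\!\!\int_{R'}^{2R'}(\psi+X+Y)\,\frac{dr}r\,ds\to0\qquad(R'\to\infty). \tag{6.5}$$

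*Step 4: test functions.* Let $\varphi_0$ be one of
$$r^{2-d}\qquad\text{or, if }N\ge11,\qquad\int_{T-s}^\infty\sigma^{-d/2}e^{-r^2/4\sigma}d\sigma .$$
In both cases $(\partial_s+\Delta_d)\varphi_0=0$ for $r>0$, and $\varphi_0$ is nonincreasing in $r$. Also $r^{d-2}\varphi_0$ is bounded and nondecreasing in $r$; in the second case, substitute $\sigma=r^2\sigma'$. Put
$$\varphi=\varphi_0\,(1+r^2/R^2)^{-\lambda/2}e^{-Cs/R^2}.$$
For $C=C(N)$ large, $(\partial_s+\Delta_d)\varphi\le0$. Moreover $\varphi_r\le0$, and $r^{n-2}\varphi$ is bounded and nondecreasing in $r$.

Test (6.4) with $\varphi$, cut off between $R'$ and $2R'$. The boundary terms at $r=0$ are $O(r^\lambda)$. The cutoff errors vanish as $R'\to\infty$, by (6.5). The nonlinear terms contribute
$$-\int\big(\beta\varphi-\tfrac12r\varphi_r\big)Sr^{n-3}dr-\tfrac12\int(r^{n-2}\varphi)_rY\,dr\le-\beta\int\varphi\chi^2r^{n-3}dr .$$
Letting $R\to\infty$, we obtain
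$$\int(\chi\varphi_0)(r,T)r^{n-1}dr+\beta\int_0^T\!\!\int\chi^2\varphi_0r^{n-3}dr\,ds\le\int(\chi\varphi_0)(r,0)r^{n-1}dr .$$
With (6.3), the first choice of $\varphi_0$ gives the second estimate in (6.1). The second choice gives (6.2), because $\varphi_0(r,T)=cr^{2-d}$ and $\varphi_0(r,0)\le C(r^2+T)^{1-d/2}$. ∎

**Lemma 6.3.** *Let $t_k\to\infty$ and $M_k\ge A^*(t_k)$. Assume either that $M_k$ is constant, or that $N\ge11$ and $M_k^{1+\lambda/2}Q(t_k)\to0$. Then $\|u(t_k)-\bar u(t_k)\|_\infty=o(M_k)$.*

*Proof.* Put $u_k(x,s)=M_k^{-1}u(x/\sqrt{M_k},\,t_k+s/M_k)$, and define $\bar u_k$ in the same way. By (4.5) and Lemma 6.1, both are uniformly bounded for $-c\le s\le0$. Their mass in any ball of radius $r$ is at most $Cr^{N-2}$. So their drifts are uniformly bounded, and they are uniformly Hölder continuous for $-c/2\le s\le0$.

Along a subsequence they converge locally uniformly. Let $f,\bar f$ be the limits at $s=0$. Then
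$$\int_{B_r}f=\int_{B_r}\bar f\qquad\text{for all }r>0.$$
This follows from (6.1) and continuity in time in the first case, and from (6.2) in the second.

By Lemma 6.1, $B_r$ therefore maximizes $\int_\Omega f$ among bounded sets of the same volume. Hence $f(x)\ge f(y)$ whenever $|x|<|y|$. By continuity $f$ is radial, so $f=\bar f$. In particular $f\le2N|x|^{-2}$.

It remains to control large $|x|$. Since $u_0-U_1\in L^{N/2}$, we have $D^*\le D=o(r^{N-2})$. So $t_kM_k\to\infty$ by (4.1), and (2.5) gives $\bar u_k(x,0)\le C|x|^{-2}+o(1)$.

Suppose that $u_k(x_k,0)\ge2\delta>0$ with $|x_k|\to\infty$. Then $u_k(\cdot,0)\ge\delta$ on a ball $B_\eta(x_k)$ of fixed radius. Choose $R'<R$ with $|B_R\setminus B_{R'}|=|B_\eta|$ and $f<\delta$ outside $B_{R'}$. For large $k$, the set $B_{R'}\cup B_\eta(x_k)$ violates Lemma 6.1. So both sequences converge uniformly to $f$. ∎

**Proof of Theorem B(2)–(5).** By (6.1), $G-G^*=o(t^{d/2})$. By Lemma 5.1, the conditions on $D$ in statements 2 and 3 are thus equivalent to $A^*\to\infty$ and $A^*\to\alpha$, respectively.

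*Statement 2.* Grow-up of $u$ implies $A^*\to\infty$, by statement 1. Conversely, let $A^*\to\infty$. By (4.4), $\bar\psi(\cdot,t)\to0$ locally uniformly in $r>0$.

Suppose that $\|u(t_k)\|_\infty\le M$ along a sequence $t_k\to\infty$. Comparison with $y'=y^2$ gives $u\le2M$ on $[t_k,t_k+1/(2M)]$. On these intervals, $\psi\ge1$ for $r\le r_0(M)$. So $\chi\ge1/2$ there for $r_0/2\le r\le r_0$ and large $k$. This contradicts (6.1).

*Statement 4.* Sufficiency follows from statement 1. Suppose that $u\le M$ but $\bar u$ is unbounded. By statement 2, $\bar u$ does not grow up. So by continuity there are $M'>M$ and $t_k\to\infty$ with $\|\bar u(t_k)\|_\infty=M'$. By Theorem A, $A^*(t_k)$ is bounded. Lemma 6.3 then gives $\|u(t_k)\|_\infty\to M'$, a contradiction.

*Statement 3.* If $u$ or $\bar u$ converges uniformly to $U_\alpha$, then $A^*$ is bounded at infinity, by statement 4 or by Theorem A. Lemma 6.3 gives $\|u-\bar u\|_\infty\to0$. The claim now follows from the radial case.

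*Statement 5.* By (6.1) and $tA\ge c$,
$$(G-G^*)/G\le CQA^{\lambda/2}/t\le CQA^{1+\lambda/2}\to0 .$$
So $A^*\sim A$. Since $Q(t)\ge ct^{1-d/2}$ for $t\ge1$, the hypothesis also forces $G\to\infty$. Theorem A(2) thus applies to $\bar u$ with $\gamma=1$. Lemma 6.3 with $M_k=A^*(t_k)$ finishes the proof. ∎

**The non-radial case of Corollary C.** As in Section 5, $A\asymp t^{\theta/\lambda-1}$. Direct integration gives
$$Q(t)\le Ct^{(\lambda+2-\min\{2\theta,n\})/2}\log t .$$
Hence $QA^{1+\lambda/2}\to0$ as soon as $(\lambda+2)\theta/\lambda<\min\{2\theta,n\}$. This holds in the stated range, because $\lambda>2$. Theorem B(5) applies. ∎

We do not know whether the assumption $Q(0)<\infty$ can be dropped for non-radial data, or whether all the rates in Corollary C persist without symmetry.
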